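\documentclass[11pt]{amsart}
\usepackage{amssymb}
\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\ol}{\overline}
\newcommand{\bs}{\setminus}
\newcommand{\hra}{\hookrightarrow}
\newcommand{\e}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\numberwithin{equation}{section}

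\begin{document}

\title[Curves with infinitely many boundary components]
{Complex curves with infinitely many boundary components in $\C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a relatively compact domain in a smooth complex curve in $\C^2$
embeds properly holomorphically in $\C^2$ if it has at most countably many
boundary components and no isolated boundary points. The genus and the shapes
of the components are arbitrary. The same holds for curves with interior
singularities, and for a large class of domains with uncountably many boundary
components. Thus, once the closure of a bordered Riemann surface embeds in
$\C^2$, all its subdomains of these types embed properly.
\end{abstract}

\maketitle

\section{Introduction}
\label{Intro}

The Forster--Bell--Narasimhan conjecture \cite{Forster,BN} predicts that each
open Riemann surface has a proper holomorphic embedding in $\C^2$. For a surface
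with boundary there are two separate difficulties: to embed its closure, and to
turn such an embedding into a proper embedding of the interior. Forstneri\v c and
Wold \cite[Theorem 1.1]{FW09} overcame the second one for compact complex curves
bounded by finitely many smooth Jordan curves. Here we overcome it for domains of
any genus which may have infinitely many boundary components, with no smoothness
assumption.

A continuum is {\em nondegenerate} if it is not a point.

\begin{definition}
\label{tame}
Let $\Sigma$ be a relatively compact open set in a complex curve.
A nondegenerate component $Z$ of the boundary $b\Sigma$ is {\em tame} if at least
one of the following holds:
\begin{itemize}
\item[(i)] $Z$ has a {\em free arc}: there is an injective holomorphic map $h$ of
the half disc $\{|\zeta|<1,\ \im\zeta>0\}$ into $\Sigma$ such that
$\mathrm{dist}(h(\zeta),Z)\to0$ as $\im\zeta\to0$;
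\item[(ii)] some point of $Z$ is the limit of a sequence of nondegenerate
components of $b\Sigma$ whose diameters tend to zero.
\end{itemize}
We say that $\Sigma$ has {\em tame boundary} if every neighborhood of every
component of $b\Sigma$ contains a tame component.
\end{definition}

An isolated nondegenerate component, however wild, has a free arc, because the
adjacent ends of $\Sigma$ are conformally annuli of finite modulus.
Our main result is the following.

\begin{theorem}
\label{curves}
Let $A\subset\C^2$ be a locally closed, possibly reducible, complex curve. Let
$\Sigma\Subset A$ be an open set with finitely many connected components such
that $b\Sigma$ contains no singular point of $A$. If $\Sigma$ has tame boundary,
then the inclusion $\Sigma\hra\C^2$ is a locally uniform limit of proper
holomorphic embeddings $\Sigma\hra\C^2$.
\end{theorem}

Theorem \ref{curves} is proved in \S\ref{proof}. It contains
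\cite[Theorem 1.1]{FW09}, since a compact curve with boundary of class $\cC^r$,
$r>1$, can be approximated by biholomorphic copies which are smoothly bounded
domains in larger curves (see the beginning of the proof of
\cite[Theorem 4.2]{FW09}). Here are the two principal cases.

\begin{corollary}
\label{main}
Let $\ol D$ be a compact bordered Riemann surface with smooth boundary, and let
$f\colon\ol D\hra\C^2$ be a $\cC^1$ embedding, holomorphic in $D$. Let
$\Omega\subset D$ be a domain satisfying one of the following conditions:
\begin{itemize}
\item[\rm(a)] $b\Omega$ has at most countably many components and no isolated
points;
\item[\rm(b)] the nondegenerate components of $b\Omega$ have dense union in
$b\Omega$, and for each $\e>0$ only finitely many of them have diameter $>\e$.
\end{itemize}
Then $f|_\Omega$ is a locally uniform limit of proper holomorphic embeddings
$\Omega\hra\C^2$.
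\end{corollary}

\begin{proof}
By Mergelyan's theorem we may assume that $f$ embeds a larger open Riemann
surface holomorphically. It remains to check that $\Omega$ has tame boundary.
Every neighborhood of a component of $b\Omega$ contains a nonempty open and
closed subset $E$ of $b\Omega$.

In case (a) the components of $E$ form a countable compact Hausdorff space, so
one of them is isolated. It is not a point, and hence it is tame. In case (b),
$E$ contains a nondegenerate component $Z$. If $Z$ is not isolated, then
infinitely many nondegenerate components accumulate at some point of $Z$, and
their diameters tend to zero. So $Z$ is tame in either case.
\end{proof}

If finitely many punctures are allowed, no initial embedding is needed.

\begin{corollary}
\label{cor-finite}
Every relatively compact domain $\Omega$ with tame boundary in an open Riemann
surface contains a finite set $E$ such that $\Omega\bs E$ embeds properly
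holomorphically in $\C^2$.
\end{corollary}

We now describe the earlier work. Finitely connected planar domains were treated
by Globevnik and Stens\o nes \cite{GS} and by Wold \cite{Wold1}. The method of
pushing the boundary to infinity by automorphisms of $\C^2$ is due to Wold
\cite{Wold1,Wold2}. Majcen \cite{Majcen} extended the theorem of \cite{FW09} to
some infinitely connected subdomains, under an additional assumption on the set
where the boundary curves accumulate.

The closest result is that of Forstneri\v c and Wold \cite{FW13}. They embedded
all planar domains with countably many boundary components and at most finitely
many isolated boundary points, and more generally all circle domains in which
all but finitely many point components are limits of discs. Their proof requires
the holes to be round \cite[Remark 2.2]{FW13}, which they arrange by the
uniformization theorem of He and Schramm \cite{HS}. (A proof of Koebe's
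uniformization conjecture for all planar domains has recently been announced
\cite{Koebe}.) In genus greater than one, uniformization changes the ambient
surface and the initial embedding is lost. This case was left open in
\cite{FW13}, and again by Alarc\'on and Forstneri\v c \cite{AF}, who obtained
almost proper injective immersions; see Example \ref{example1}. For surfaces with
punctures or with specially constructed Cantor ends see \cite{KP,Orevkov,DW,AF}.

Our proof does not use circle domains. From \cite{FW09,Wold1} we take the use of
exposed points and of shears. From \cite{FW13} we take the idea of moving the
boundary curves first and the remaining components afterwards, grouped into
finitely many discs. Bringing the poles back to $\C^2$ after each step is an idea
of \cite{AF}. There are two new ingredients. The first is that finitely many
arbitrary boundary continua can be turned into real analytic curves without losing
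the embedding (\S\ref{opening}). The second deals with a curve at which other
components accumulate. We expose a whole small component near that curve, and use
a second pole, placed on the small component, to finish the pushing
(Steps 3--5 in \S\ref{proof}).

The conjecture itself remains open. We do not show that every bordered Riemann
surface embeds in $\C^2$, and we do not treat arbitrary punctures or Cantor sets;
see \S\ref{last}.

\begin{example}
\label{example1}
Let $R$ be a compact Riemann surface, and let $\Omega=R\bs\bigcup_{i\ge0}D_i$ be a
domain whose complement consists of pairwise disjoint, smoothly bounded closed
discs. Assume that $R\bs\bigcup_{i\le k}\mathring D_i$ embeds holomorphically in
$\C^2$ for some $k$. By \cite[Theorem 1.4]{AF}, $\Omega$ has an almost proper
injective holomorphic immersion in $\C^2$. By Corollary \ref{main}(a) it has a
proper holomorphic embedding. This applies, for instance, if $R$ is a smooth plane
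curve and $\ol\Omega$ misses a line.
\qed\end{example}

\begin{example}
\label{example2}
Let $\ol D$ be as in Corollary \ref{main}. In a coordinate disc in $D$ remove the
product of a Cantor set and a segment. There are uncountably many boundary
segments, and each segment adjacent to a gap of the Cantor set has a free arc.
Hence the resulting domain has tame boundary and embeds properly in $\C^2$.
\qed\end{example}

\section{Opening boundary components}
\label{opening}

The main result of this section is Proposition \ref{standard}, which puts a domain
with tame boundary in a convenient position.

We work in $M=\C\times\P^1\supset\C^2$, with coordinates $(z,w)$. From now on a
{\em curve} is a locally closed analytic set $A\subset M$ of pure dimension one,
without compact irreducible components, whose set of {\em poles} $A\bs\C^2$ is
discrete. Such $A$ is a Stein space. We put $A^*=A_{\rm reg}\cap\C^2$. An
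{\em embedding} is a biholomorphic map onto a curve. A {\em disc} in $A$ is a
closed topological disc in $A_{\rm reg}$ with real analytic boundary. An open set
$\Omega\Subset A$ is {\em admissible} if it has finitely many components,
$b\Omega\subset A^*$, and its boundary is tame.

Let $\iota\colon A\to M$ be the inclusion. Since $\C^2$ acts on $M$ by
translations, every map $u\colon A\to\C^2$ gives a map $\iota+u\colon A\to M$ with
the same poles. We shall often use the following {\em stability property}: if $u$
is holomorphic and small enough on a fixed neighborhood of a compact set
$Q\subset A$, then $\iota+u$ embeds a neighborhood of $Q$. Indeed, by the open
mapping theorem $u$ has small local holomorphic extensions to $M$. So $\iota+u$ is
locally the restriction of a map close to the identity, while distant points keep
distinct images.

A {\em system of collars} for an open set $D\Subset A$ consists of finitely many
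disjoint open sets $N_j\subset D\cap A^*$ and conformal maps
\[
  \tau_j\colon N_j\to\{1<|\tau|<r_j\},\qquad r_j<\infty,
\]
such that $D\bs\bigcup_j\{|\tau_j|>s\}$ is compact for all $s\ge1$ close to $1$.
Nothing is assumed about $bD$, which may also contain poles.

\begin{lemma}
\label{open}
Let $D\Subset A$ have a system of collars. Then there are embeddings
$G_t\colon D\to M$, defined for $t<1$ close to $1$, with the same poles as
$\iota|_D$ and with the following properties:
\begin{itemize}
\item[\rm(a)] $G_t$ extends to an embedding of the larger complex space obtained by
prolonging the collars to $\{1<|\tau|<r_j/t\}$, and it has no poles on the
prolonged collars. In particular, $G_t(D)$ is a relatively compact domain with real
analytic boundary in a curve;
\item[\rm(b)] $G_t\to\iota$ locally uniformly on $D$ as $t\to1$;
\item[\rm(c)] $G_t(N_j)$ lies in any given neighborhood of $\ol N_j$ for $t$ close
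to $1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $D_t\supset D$ be the space described in (a). Choose a smooth function
$\beta\colon[1,\infty)\to[0,1]$ which vanishes near $1$ and equals $1$ on
$[s,\infty)$ for some $s<\min r_j$. Define $\chi_t\colon D_t\to D$ by
$\chi_t(\tau)=t^{\beta(|\tau|)}\tau$ on the collars, and as the identity elsewhere.
For $t$ close to $1$ this is a homeomorphism, and a diffeomorphism on the collars.
The Beltrami coefficient $\mu_t$ of $\chi_t^{-1}$ is supported in a fixed compact
set $S\subset\bigcup N_j$, and $\mu_t\to0$ in the $\cC^\infty$ topology. We want a
small $u_t\colon A\to\C^2$, holomorphic off $S$, such that
\begin{equation}
\label{beltrami}
  (\iota+u_t)_{\bar\tau}=\mu_t\,(\iota+u_t)_\tau \quad\text{on the collars}.
\end{equation}

Let $R$ be the normalization of $A$. Choose a holomorphic function $h$ on $R$ which
vanishes only over the singular points, and to such high order that its local
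multiples are holomorphic on $A$. Let $T_0$ be the solution operator for
$\ol\partial$ on $R$ given by a Cauchy kernel \cite{BS}. For $g$ in the space
$\cC^{1/2}_S$ of H\"older functions supported in $S$, put
$Tg=h\,T_0(h^{-1}g\,d\bar\tau)$. Then $Tg$ is holomorphic on $A\bs S$, we have
$\ol\partial Tg=g\,d\bar\tau$, and $T$ is continuous from $\cC^{1/2}_S$ to
$\cC^{1,1/2}_{\rm loc}(R)$. For $u_t=Tg_t$, equation \eqref{beltrami} becomes
\[
  g_t-\mu_t(Tg_t)_\tau=\mu_t\,\iota_\tau .
\]
The Neumann series solves it for $t$ close to $1$, and $g_t\to0$.

Thus $u_t$ tends to zero near $\ol D$, and does so in the $\cC^1$ sense near $S$.
It follows that $\iota+u_t$ is injective on $\ol D$, is an immersion near $S$, and
is a local embedding elsewhere by stability. By \eqref{beltrami} the map
$G_t=(\iota+u_t)\circ\chi_t$ is holomorphic on $D_t$, so it is an embedding. This
gives (a) and (b), and (c) follows from $\chi_t(N_j)\subset N_j$.
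\end{proof}

\begin{remark}
\label{persist}
Let $\Omega\subset D$ be an open set with finitely many components and with
$b\Omega\cap D\subset A^*$. Assume that each collar contains essential Jordan curves
lying in $\Omega$ on which $|\tau_j|$ is arbitrarily close to $r_j$. Assume also
that the condition of Definition \ref{tame} holds at the components of $b\Omega$
contained in $D$. Then $G_t(\Omega)$ is admissible. Indeed, its boundary components
are the images of those just mentioned, and the boundary curves of $G_t(D)$.
Tameness is preserved by a biholomorphism defined near the component. A boundary
curve of $G_t(D)$ is either isolated, hence tame, or each of its neighborhoods
contains components of the first kind.
\end{remark}

Let $L\subset\C^2$ be compact. We say that an admissible set $\Omega$ is in
{\em standard position} if there are a smoothly bounded compact set $K_1$ and an
open set $D$ bounded by disjoint real analytic Jordan curves
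$\Gamma_1,\ldots,\Gamma_m$, with $K_1\subset\Omega\subset D\Subset A$, such that:
\begin{itemize}
\item[(S1)] $\ol D\bs\mathring K_1\subset A^*\bs L$. Each component $H$ of this set
is a planar surface with exactly one boundary curve in $K_1$, and $\Omega\cap H$ is
connected.
\item[(S2)] Each $\Gamma_j$ is a component of $\ol D\bs\Omega$.
\item[(S3)] Each $H$ contains a {\em marked point} $p\in bD$ of one of two types:
\begin{itemize}
\item[$(\alpha)$] $\Omega$ coincides with $D$ near $p$;
\item[$(\beta)$] every neighborhood of $p$ contains a nondegenerate component of
$D\bs\Omega$.
\end{itemize}
\end{itemize}
Cap off $H$ to a sphere, and exhaust the union of $\Omega\cap H$ with the cap at
$K_1$ by smoothly bounded connected compact sets. Their complements are unions of
disjoint discs which shrink to the complementary components. As in
\cite[Lemma 2.1]{FW13} we conclude:
\begin{itemize}
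\item[(S4)] Each component of $D\bs\Omega$, and each compact open subset of
$D\bs\Omega$, has arbitrarily small neighborhoods which are unions of finitely many
disjoint discs with boundaries in $\Omega$. Each $\Gamma_j$ has arbitrarily thin
annular neighborhoods whose inner boundary curve lies in $\Omega$.
\end{itemize}

\begin{proposition}
\label{standard}
Let $\Omega\Subset A$ be admissible, let $L\subset\C^2$ be a compact set disjoint
from $b\Omega$, and let $K\subset\Omega\cap\C^2$ be a compact set with
$L\cap\Omega\subset\mathring K$. Then there is an embedding $G\colon\Omega\to M$,
with the same poles as $\iota$ and arbitrarily close to $\iota$ on $K$, such that
the closure of $G(\Omega\bs K)$ misses $L$ and $G(\Omega)$ is admissible and in
standard position, with $G(K)\subset\mathring K_1$.
\end{proposition}

\begin{proof}
Choose a smoothly bounded compact neighborhood $A_0$ of $\ol\Omega$ in $A$ such
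that $A_0\bs\Omega\subset A^*\bs L$ and every component of $A_0$ meets $\Omega$.
Exhaust $\Omega$ by smoothly bounded compact sets $Q_n\subset\mathring Q_{n+1}$. We
require that $\mathring Q_1$ contain $K$ and all poles and singular points of
$\Omega$, that $Q_n$ meet each component of $\Omega$ in a nonempty connected set,
and that no component of $\Omega\bs Q_n$ be relatively compact in $\Omega$. Let
$\wt Q_n$ be the union of $Q_n$ and those components of $A_0\bs Q_n$ which are open
topological discs. These sets increase with $n$.

Let $S_n$ be the closure of $A_0\bs\wt Q_n$. Every component of $S_n$, and every
component $P$ of the closure of $\wt Q_{n+1}\bs\wt Q_n$, has a boundary curve in
$b\wt Q_n$ and is not a disc. So these surfaces have nonpositive Euler
characteristic. Since $\chi(S_n)=\chi(S_{n+1})+\sum_P\chi(P)$, all the $P$ are
annuli for large $n$. From then on, an annulus joining two curves of $b\wt Q_n$
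lowers the number of boundary curves, which can happen only finitely often.
Therefore, if $n$ is large and $\wt\Omega=\bigcup_k\wt Q_k$, the set
$\wt\Omega\bs\wt Q_n$ is a finite union of annuli. They have finite modulus.
Otherwise one of them would be a punctured disc; the inclusion would extend across
the puncture and exhibit a disc component of $A_0\bs Q_n$ outside $\wt Q_n$.

Fix such an $n$ and take $K_1=Q_n$. Each component $V$ of $\wt\Omega\bs K_1$ is an
open disc or an annulus of finite modulus. A component $Z$ of $A\bs\Omega$ which
meets $V$ is the intersection of a nested sequence of the discs added to the sets
$Q_k$. So $Z$ is a compact subset of $V$, its boundary is a component of $b\Omega$,
and a small disc around $Z$ with $Z$ removed is an annulus. This annulus has finite
modulus if $Z$ is not a point.

If $V\subset\Omega$, then $V$ is an annulus and we leave it alone. Otherwise $V$
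contains a component of $b\Omega$, and hence a tame one. We remove from $V$ the
corresponding component $Z$ of $A\bs\Omega$. Let $D$ be what remains of
$\wt\Omega$. It has a system of collars disjoint from $K_1$, and we let $G$ be the
restriction to $\Omega$ of a map $G_t$ from Lemma \ref{open}. The approximation and
the avoidance of $L$ follow from (b) and (c). Admissibility follows from Remark
\ref{persist}, and (S1), (S2) hold by construction.

It remains to verify (S3). If $V\subset\Omega$, every point of the corresponding
boundary curve has type $(\alpha)$. Otherwise let $\tau$ be the coordinate on the
collar of $Z$, with $Z$ corresponding to $|\tau|=r$. If $bZ$ has a free arc $h$,
then $\tau\circ h$ extends by reflection across the diameter of the half disc, and
a noncritical point of the diameter is mapped to a point of type $(\alpha)$. If
instead nondegenerate components $Z_k$ shrink to a point of $bZ$, then the continua
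$\tau(Z_k)$ tend to the circle $|\tau|=r$. Their diameters tend to zero by Koebe's
lemma: a nonconstant bounded holomorphic function cannot tend to a constant along
continua which approach the boundary circle and have diameters bounded below
\cite[\S9.1]{Pom}. A subsequence therefore converges to a point of type $(\beta)$.
\end{proof}

\section{Exposing boundary points}
\label{exposing}

Let $D\Subset A$ have real analytic boundary in $A^*$, and let $L\subset\C^2$ be
compact. Following \cite{Wold2,FW09}, we call $p\in bD$ {\em exposed} if the line
$\{z(p)\}\times\P^1$ misses $L$ and meets $\ol D$ only at $p$, transversely to $A$.
The next lemma is a version of \cite[Theorem 4.2]{FW09} which allows poles and
keeps track of $L$. We prove it with a peak function in place of the conformal maps
used there.

\begin{lemma}
\label{expose}
Let $L$ be polynomially convex, let $p_1,\ldots,p_m\in bD\bs L$ be distinct, and let
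$U$ be a neighborhood of these points in $\ol D$ with $\ol U\cap L=\emptyset$. Then
there is an embedding $G=\iota+u$ of a neighborhood of $\ol D$, with $u$ as small as
desired on $\ol D\bs U$, such that $G(\ol U)\cap L=\emptyset$ and all the points
$G(p_j)$ are exposed.
\end{lemma}

\begin{proof}
We first treat one point $p$. Choose a local coordinate $\xi$ at $p$ in which $D$ is
given by $\re\xi>0$. Since $A$ is Stein, there is a meromorphic function $\zeta$ on
$A$ which is holomorphic off $p$ and has principal part $1/\xi$ at $p$. After adding
a constant we have $\re\zeta\ge1$ on $\ol D\bs\{p\}$. Then $t=1/\zeta$ is holomorphic
near $\ol D$, is a local coordinate vanishing at $p$, and has positive real part on
$\ol D\bs\{p\}$. Put
\[
  \psi_n=-\frac1n\log\bigl(t+e^{-n}\bigr).
\]
Then $\psi_n(p)=1$, and on $\ol D$ we have $|\im\psi_n|\le\pi/2n$ and
$-O(1/n)\le\re\psi_n\le1$. Moreover $\psi_n\to0$ uniformly near each compact subset
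of $\ol D\bs\{p\}$. So all limit points of the graphs of $\psi_n$ over $\ol D$ lie in
\[
  X=(\ol D\times\{0\})\cup(\{p\}\times[0,1]).
\]

The set $\C^2\bs L$ is connected and $z(L\cup\ol D)$ is compact. Hence, by general
position, there is a smooth embedded arc $\gamma\colon[0,1]\to\C^2\bs L$ with
\begin{gather*}
  \gamma(0)=p,\qquad \gamma'(0)\notin T_pA,\qquad \gamma((0,1])\cap\ol D=\emptyset,\\
  z(\gamma(1))\notin z\bigl(L\cup\ol D\cup\gamma([0,1))\bigr),\qquad
  (z\circ\gamma)'(1)\ne0.
\end{gather*}
By $\cC^1$ approximation we may take $\gamma$ to be polynomial. The map
$\Xi(x,s)=x+(\gamma(s)-p)$ is injective on $X$. We claim that
$G_n(x)=\Xi(x,\psi_n(x))$ has the required properties for large $n$.

Suppose that $G_n(x_n)=G_n(y_n)$ with $x_n\ne y_n$ in $\ol D$ for infinitely many
$n$. After passing to a subsequence, $(x_n,\psi_n(x_n))$ and $(y_n,\psi_n(y_n))$
converge to the same point $(x,s)\in X$, because $\Xi|_X$ is injective. There are
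three cases.

If $x\ne p$, then $G_n\to\iota$ near $x$, which contradicts stability. If
$(x,s)=(p,0)$, we get a contradiction because $\Xi$ is biholomorphic near $(p,0)$.
Finally let $s>0$. The relation $t=e^{-n\psi}-e^{-n}$ expresses the point of $A$ as a
holomorphic function of $\psi$ on a fixed disc around $s$, and these functions
converge uniformly to the constant $p$. As a function of $\psi$, the map $G_n$ thus
converges to $\gamma$ near $s$, so it is injective on a fixed smaller disc. Then
$\psi_n(x_n)=\psi_n(y_n)$ and $x_n=y_n$, again a contradiction.

The same three cases show that $G_n$ is a local embedding at every point of $\ol D$.
Hence it embeds a neighborhood of $\ol D$. The sets $G_n(\ol U)$ accumulate only on
$\ol U\cup\gamma([0,1])$, so they eventually miss $L$.

We have $G_n(p)=\gamma(1)$. If $z(G_n(x_n))=z(\gamma(1))$, then
$(x_n,\psi_n(x_n))\to(p,1)$ by the choice of $\gamma$. Near $\psi=1$ the function
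$z\circ G_n$ converges to $z\circ\gamma$, which has nonzero derivative. So $x_n=p$
for large $n$, and the intersection is transverse. Thus $G_n(p)$ is exposed.

For several points we repeat this construction, choosing each new arc disjoint from
the vertical lines through the points already exposed. Those points remain exposed
when $n$ is large.
\end{proof}

\section{Pushing the boundary by automorphisms}
\label{pushing}

We use two known results.

{\em Stolzenberg's theorem} \cite{Stolz}. If $L\subset\C^2$ is compact and
polynomially convex and $\Gamma$ is a finite union of compact smooth curves, then
$\wh{L\cup\Gamma}\bs(L\cup\Gamma)$ is empty or a purely one dimensional analytic
subset of $\C^2\bs(L\cup\Gamma)$.

{\em The Anders\'en--Lempert theorem} \cite{AL}, \cite[Theorem 2.1]{FR}. Let
$\theta_t$, $0\le t\le1$, be a smooth isotopy of injective holomorphic maps from a
neighborhood of a compact set $X\subset\C^2$ into $\C^2$. If $\theta_0=\id$ and every
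$\theta_t(X)$ is polynomially convex, then $\theta_1$ is a uniform limit of
automorphisms of $\C^2$ near $X$.

The arguments of this section are those of \cite{Wold1,Wold2,FW09}, arranged in the
form that we need.

\begin{lemma}
\label{hull}
Let $L\subset\C^2$ be compact and polynomially convex. Let $Y\subset A\cap\C^2$ be a
compact set bounded by finitely many disjoint smooth Jordan curves in $A^*$, with
$L\cap A\subset\mathring Y$. If every component of $A^*\bs Y$ is unbounded, then
$L\cup Y$ is polynomially convex.
\end{lemma}

\begin{proof}
Let $\Gamma=bY$. By the maximum principle $L\cup Y$ and $L\cup\Gamma$ have the same
hull, and $V=\wh{L\cup\Gamma}\bs(L\cup\Gamma)$ is analytic by Stolzenberg's theorem.
Apply that theorem also to a slightly larger set than $Y$. It shows that near any
$x\in\Gamma$ the set $V$ lies in $A\cup A_1$, where $A_1$ is empty or a local complex
curve meeting $A$ only at $x$. So near $x$ the set $V$ is the union of some sides of
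$A\bs\Gamma$ and some punctured branches of $A_1$.

The outer side of $\Gamma$ does not occur. If it did, the bounded set $V$ would
contain a whole component of $A^*\bs Y$ by the identity principle. Hence the closure
of $V\bs Y$ in $\C^2\bs L$ is a bounded closed analytic subset of $\C^2\bs L$ without
isolated points. By the maximum principle it lies in $\wh L=L$, so it is empty.
\end{proof}

In the next lemma $\Lambda\subset A$ is a compact set with the following behavior at
infinity:
\begin{itemize}
\item[$(*)$] the poles of $A$ in $\Lambda$ are regular points of $A$ and simple poles
of $w$. Near each of them $\Lambda$ is a smooth arc, and the $w$-images of these arcs
have pairwise distinct tangent lines at $\infty\in\P^1$.
\end{itemize}
We write $\Lambda_\rho=\Lambda\cap\{|w|\le\rho\}$.

\begin{lemma}
\label{push}
Let $L,B\subset\C^2$ be compact and polynomially convex, let $K\subset A\cap\C^2$ be
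compact, and let $\Lambda$ satisfy $(*)$. Assume that for every $\rho>0$ there is a
set $Y\supset\Lambda_\rho$ as in Lemma \ref{hull} which is the disjoint union of
finitely many discs and a compact set $Q$, where
\[
  K\cup(L\cap A)\subset Q,\qquad \Lambda\cap Q\cap B=\emptyset .
\]
Then there is $\phi\in\Aut\C^2$, as close to the identity on $L\cup K$ as desired,
such that $\phi(\Lambda\cap\C^2)\cap B=\emptyset$.
\end{lemma}

\begin{proof}
Fix $\rho$ so large that $L\cup K\subset\{|w|<\rho\}$ and that
$\Lambda\cap\{\rho\le|w|<\infty\}$ consists of finitely many arcs which $w$ maps
injectively onto disjoint arcs with $|w|$ strictly increasing. Let $Y$ be as in the
hypothesis, with discs $\Delta_i$.

Parametrize a neighborhood of $\Delta_i$ in $\C^2$ by a neighborhood of
$\ol\D\times\{0\}$ so that $\Delta_i$ corresponds to $\ol\D\times\{0\}$. Dilations in
these coordinates shrink $\Delta_i$ within itself towards a point $c_i$. Shrinking the
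discs preserves the hypothesis of Lemma \ref{hull}, so their union with $L\cup Q$
stays polynomially convex. By the Anders\'en--Lempert theorem there are automorphisms,
close to the identity on $L\cup Q$, which map each $\Delta_i$ into a given neighborhood
of $c_i$.

The set $L\cup Q$ is polynomially convex. Its complement is connected, and its union
with any finite set is polynomially convex. So the same theorem gives an automorphism,
close to the identity on $L\cup Q$, which moves all $c_i$ out of $B$. Composing the two,
we obtain $\theta\in\Aut\C^2$ which is close to the identity on $L\cup Q$ and satisfies
$\theta(\Lambda_\rho)\cap B=\emptyset$.

The set $B'=\theta^{-1}(B)$ is polynomially convex and misses $\Lambda_\rho$. Choose
$b>\rho$ with $B'\subset\{|z|<b,\ |w|<b\}$. Consider one of the arcs, with initial
point $(z_0,w_0)\notin B'$, where $|w_0|=\rho$. The slice $\{z:(z,w_0)\in B'\}$ has
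connected complement. So there is a path $c\colon[0,1]\to\C$ with $c(0)=0$,
$|c(1)|>b+\max_\Lambda|z|$, and $(z_0+c(s),w_0)\notin B'$ for all $s$.

Let $S$ be the union of the disc $\{|w|\le\rho\}$ and the projected arcs, cut off at
$|w|=b$. Define a continuous function $P_0$ on $S$ as follows. It vanishes on the disc.
On each arc it runs through the corresponding path $c$ along a short initial piece, and
is constant afterwards. If these pieces are short enough, then
$(z+P_0(w),w)\notin B'$ for all $(z,w)\in\Lambda_b$. Since $\C\bs S$ is connected,
Mergelyan's theorem approximates $P_0$ by a polynomial $P$. The shear
$\sigma(z,w)=(z+P(w),w)$ is close to the identity on $L\cup K$ and maps
$\Lambda\cap\C^2$ off $B'$. We take $\phi=\theta\circ\sigma$.
\end{proof}

\section{Proofs of the main results}
\label{proof}

The following lemma is the inductive step.

\begin{lemma}
\label{step}
Let $\Omega\Subset A$ be admissible and put $\Sigma=\Omega\cap\C^2$. Let
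$L,B\subset\C^2$ be compact and polynomially convex, with $L\cap b\Omega=\emptyset$.
Let $K\subset\Sigma$ be a compact set with $L\cap\Sigma\subset\mathring K$, and let
$\e>0$. Then there are an admissible set $\Omega'$ in a curve $A'$, a biholomorphic
map $G\colon\Sigma\to\Omega'\cap\C^2$, and $\phi\in\Aut\C^2$ such that
\begin{itemize}
\item[\rm(i)] $|G-\iota|<\e$ on $K$, and $G(\Sigma\bs K)\cap L=\emptyset$;
\item[\rm(ii)] $|\phi-\id|<\e$ on $L\cup G(K)$;
\item[\rm(iii)] $\phi(b\Omega')\cap B=\emptyset$.
\end{itemize}
\end{lemma}

\begin{proof}
We shall replace $\Omega$ several times by a biholomorphic image, keeping the notation
for all the sets involved. Each replacement preserves the poles in $\Omega$ and creates
no new ones there. It keeps the closure of $\Omega\bs K$ away from $L$, and it can be
taken arbitrarily close to the identity on $K$ after all previous choices have been
made. The map $G$ is the composition of these replacements, so (i) will hold.

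{\em Step 1: Exposing.}
By Proposition \ref{standard} we may assume that $\Omega$ is in standard position, with
$K\subset\mathring K_1$. Choose a point $p_j$ on each curve $\Gamma_j\subset bD$, taking
the marked point whenever $\Gamma_j$ carries one. By Lemma \ref{expose} we may assume
that all $p_j$ are exposed. Shrink $A$ to the union of $\ol D$ and thin disjoint outer
collars of the $\Gamma_j$, with closures in $A^*\bs L$. There are then disjoint open
discs $W_j\subset\C$ around $z_j=z(p_j)$ such that $W_j\times\P^1$ misses $L\cup K_1$
and meets $A$ in a graph over $W_j$.

If $g$ is a rational function with all its poles in $\bigcup W_j$, then the
{\em vertical shear} $(z,w)\mapsto(z,w+g(z))$ defines an embedding of $A$ into $M$. The
image is again a graph over each $W_j$. If $g$ is small off $\bigcup W_j$, then the
shear is close to the identity on $K$ and keeps $A\bs K$ away from $L$. All replacements
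in Steps 2--4 are of this kind.

Remove from $K_1$ small neighborhoods of its poles, each a union of discs meeting only
at the pole. We get a smoothly bounded compact set $K_0\subset\C^2$ with
$K\subset\mathring K_0$. Every component of $A^*\cap(K_1\bs K_0)$ is unbounded.

{\em Step 2: Pushing the curves $\Gamma_j$.}
Apply the vertical shear with $g(z)=\sum_j\e_j/(z-z_j)$. We take the numbers $\e_j\ne0$
small, and choose their arguments so that $\Lambda=bD$ satisfies $(*)$. Given $\rho$, let
$Y$ consist of $Q=K_0$ and thin discs around arcs of $\Gamma_j\bs\{p_j\}$ covering
$\Lambda_\rho$. Every component of $A\bs K_1$ contains a pole $p_j$, and it stays
connected when disjoint discs are removed. So Lemma \ref{push} applies. It gives
$\phi_1\in\Aut\C^2$, close to the identity on $L\cup K$, such that
\begin{equation}
\label{B1}
  bD\cap B_1=\emptyset,\qquad\text{where } B_1=\phi_1^{-1}(B).
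\end{equation}
Both sets are compact in $M$, so \eqref{B1} survives small perturbations of $bD$ in $M$.

For each $j$ such that $p_j$ is not a marked point of type $(\alpha)$, replace $z_j$ in
the function $g$ by a nearby point of $W_j\bs z(\ol D)$. This is a small perturbation in
$M$. Now $\Gamma_j$ lies in $\C^2$, and its outer collar contains a pole.

{\em Step 3: Pushing the other components.}
For each marked point $p_j$ of type $(\beta)$, use (S3) and (S4) to choose a disc
$\Delta_j\subset D$ over $W_j$, with $b\Delta_j\subset\Omega$, which contains a
nondegenerate component $Z_j$ of $D\bs\Omega$. Pick $e_j\in Z_j$. Apply the vertical
shear with $g(z)=\delta\sum_j1/(z-z(e_j))$, where $\delta>0$ is so small that \eqref{B1}
persists. Put
\[
  \Lambda=b\Omega\bs\bigcup\nolimits_j\Delta_j .
\]
This set is compact. Its poles are the marked points of type $(\alpha)$, and near them it
coincides with $bD$. Hence it satisfies $(*)$. We verify the hypothesis of Lemma
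\ref{push} with $B_1$ in place of $B$.

By (S4) and \eqref{B1} there are disjoint compact annular neighborhoods $T_j$ of the curves
$\Gamma_j$ whose inner boundary curves lie in $\Omega$. We take them so thin that they miss
$B_1$, $K_1$, the discs $\Delta_i$, and all poles other than the marked points of type
$(\alpha)$.

Fix $\rho$. If $p_j$ is a marked point of type $(\alpha)$, join the inner boundary of $T_j$
to $p_j$ by an arc in $\Omega\cap T_j$; this is possible by (S1). Continue the arc across
$\Gamma_j$ to the outer boundary of $T_j$. Remove from $T_j$ a thin neighborhood of this arc
which misses $\Lambda_\rho$, round the corners, and call the result $T_j'$. For the other
$j$ put $T_j'=T_j$. Let $Q=K_0\cup\bigcup_jT_j'$. Then $\Lambda\cap Q\cap B_1=\emptyset$.

The part of $D\bs\Omega$ outside all $T_j$ and $\Delta_j$ is a compact open subset of
$D\bs\Omega$. By (S4) it is covered by finitely many disjoint discs which miss $K_1$ and all
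$T_j$ and $\Delta_j$. Let $Y$ be the union of $Q$ and these discs. It contains
$\Lambda_\rho$.

Every component of $A^*\bs Y$ is unbounded. This was noted above for those in $K_1$. In each
surface $H$ of (S1), the region between $K_1$ and the annuli $T_j$ stays connected after the
covering discs are removed. If the marked point of $H$ has type $(\beta)$, this region
contains a pole $e_j$. If it has type $(\alpha)$, the region is joined through the cut in
$T_j$ to the pole $p_j$, and so is the outer collar of $\Gamma_j$. The remaining outer collars
contain the poles placed there in Step 2.

Lemma \ref{push} now gives $\phi_2\in\Aut\C^2$, close to the identity on $L\cup K$, with
$\phi_2(\Lambda\cap\C^2)\cap B_1=\emptyset$. Set $\phi=\phi_1\circ\phi_2$ and
$B_2=\phi^{-1}(B)$. Then $\Lambda\cap B_2=\emptyset$. Also (ii) holds, provided that all
approximations made after the choice of $\phi_1$ are close enough.

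{\em Step 4: Pushing the exposed components.}
Choose discs $\Delta_j'\subset\mathring\Delta_j$ containing $\Delta_j\bs\Omega$ in their
interiors. We apply Hilbert's lemniscate theorem \cite[Theorem 5.5.8]{Ransford} in the
variable $1/(z-z(e_j))$. It gives a rational function $k_j$, whose only pole is $z(e_j)$, with
\[
  |k_j|<1\ \text{ on }\P^1\bs z(\mathring\Delta_j),\qquad
  |k_j|>1\ \text{ on } z(\Delta_j').
\]
Apply the vertical shear with $g=\sum_jk_j^n$. As $n\to\infty$ it tends to the identity
uniformly off $\bigcup_j\Delta_j$, so $\Lambda$ stays off $B_2$. On $\Delta_j'$ the function
$w$ has only a simple pole, at $e_j$, so $|w|\le c|k_j|$ there for some constant $c$. Hence
\[
  |w+k_j^n|\ge|k_j|\bigl(|k_j|^{n-1}-c\bigr)\longrightarrow\infty
\]
uniformly on $\Delta_j'$. For large $n$ we obtain $b\Omega\cap B_2=\emptyset$.

{\em Step 5: Removing the poles from the boundary.}
Let $D'=D\bs\bigcup_jZ_j$. It contains $\Omega$, and it contains none of the poles created
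above. Since the $Z_j$ are nondegenerate, $D'$ has a system of collars. As
$bD'\subset b\Omega$, we can take them so thin that their closures miss $B_2\cup L\cup K_1$.
Apply Lemma \ref{open} to $D'$, and let $\Omega'=G_t(\Omega)$. This set is admissible by (S4)
and Remark \ref{persist}. By parts (b) and (c) of the lemma, its boundary misses $B_2$ when $t$
is close to $1$. This is (iii).
\end{proof}

Theorem \ref{curves} is the case without poles of the following result.

\begin{theorem}
\label{general}
Let $\Omega$ be an admissible set in a curve $A\subset\C\times\P^1$, and let
$\Sigma=\Omega\cap\C^2$. Then the inclusion $\Sigma\hra\C^2$ is a locally uniform limit of
proper holomorphic embeddings.
\end{theorem}

\begin{proof}
Let $\B$ be the unit ball of $\C^2$. Put $\B_0=\emptyset$ and $\B_n=n\ol\B$ for $n\ge1$. We
construct embeddings $F_n=\Phi_n\circ G_n$ of $\Sigma$. Here $G_n$ is a biholomorphic map onto
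the affine part of an admissible set $\Omega_n$, and $\Phi_n\in\Aut\C^2$ satisfies
$\Phi_n(b\Omega_n)\cap\B_n=\emptyset$. We begin with $\Omega_0=\Omega$, $G_0=\iota$ and
$\Phi_0=\id$.

Suppose that $F_n$ is given. The set $F_n^{-1}(\B_n)$ is compact. Choose a compact set
$E_n\subset\Sigma$ which contains this set and $E_{n-1}$ in its interior. We make these choices
so that the sets $E_n$ exhaust $\Sigma$, with $E_{-1}$ any prescribed compact set. By stability
there is $\e_n>0$ such that every holomorphic map within $2\e_n$ of $F_n$ on $E_n$ embeds a
neighborhood of $E_{n-1}$. We take $\e_0<1/2$ as small as desired, and $\e_n<\e_{n-1}/2$.

Apply Lemma \ref{step} to $\Omega_n$ with
\[
  K=G_n(E_n),\qquad L=\Phi_n^{-1}(\B_n),\qquad B=\Phi_n^{-1}(\B_{n+1}).
\]
Put $\Omega_{n+1}=\Omega'$, $G_{n+1}=G\circ G_n$ and $\Phi_{n+1}=\Phi_n\circ\phi$. By (iii) the
induction can continue. If $\e$ is small enough, then $|F_{n+1}-F_n|<\e_n$ on $E_n$. Moreover,
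for $n\ge1$ the map $\Phi_n\circ\phi\circ\Phi_n^{-1}$ is so close to the identity on $\B_n$ that
the image of $\B_n$ contains $\B_{n-1}$. Since $G_{n+1}(\Sigma\bs E_n)$ misses $L$, it follows
that
\[
  |F_{n+1}|\ge n-1\quad\text{on }\Sigma\bs E_n .
\]
The maps $F_n$ converge locally uniformly to a holomorphic map $F$ with $|F-F_n|<2\e_n$ on $E_n$.
So $F$ is injective, is a local embedding, and approximates $\iota$ on $E_0$. It is proper because
$|F|\ge n-2$ on $E_{n+1}\bs E_n$.
\end{proof}

The poles in Theorem \ref{general} give the following extension of \cite[Theorem 5.2]{FW09}.

\begin{corollary}
\label{puncture}
Let $\Omega$ be a relatively compact domain with tame boundary in an open Riemann surface $R$. Let
$f=(f_1,f_2)\colon R\to\C^2$ be a holomorphic immersion with $f_1$ nonconstant, and let
$b_1,\ldots,b_k\in\C\bs f_1(b\Omega)$ be distinct. Put
$E=\Omega\cap f_1^{-1}(\{b_1,\ldots,b_k\})$. If $f$ is injective on $\ol\Omega\bs E$, then
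$\Omega\bs E$ embeds properly holomorphically in $\C^2$.
\end{corollary}

\begin{proof}
The map $\bigl(f_1,\,f_2+\sum_j1/(f_1-b_j)\bigr)$ sends a small neighborhood of $\ol\Omega$ onto a
curve in $M$. It sends the finite set $E$ onto the poles of that curve, and it is an embedding off
$E$. The image of $\Omega$ is admissible, so Theorem \ref{general} applies.
\end{proof}

For $R=\C$ and $f(z)=(z,0)$ the set $E$ is arbitrary. Together with case (b) in the proof of
Corollary \ref{main}, this recovers the theorem on circle domains \cite[Theorem 5.1]{FW13} when
there is at least one complementary disc.

\begin{proof}[Proof of Corollary \ref{cor-finite}]
Choose a holomorphic function $f_1$ without critical points on the ambient surface \cite{GN}. The
compact set $f_1(b\Omega)$ is nowhere dense in $\C$. For a generic holomorphic $f_2$, the immersion
$f=(f_1,f_2)$ has finitely many double points on a compact neighborhood of $\ol\Omega$, all
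transverse and none on the boundary of that neighborhood. Let $f(x)=f(y)$ be one of them, and let
$h$ be a holomorphic function with $h(x)\ne h(y)$. When $f_2$ is replaced by $f_2+\lambda h$, the
first coordinate of this double point is a holomorphic function of $\lambda$ with nonzero
derivative at $0$. After finitely many small perturbations, therefore, no double point lies over
$f_1(b\Omega)$. Apply Corollary \ref{puncture}, taking for the $b_j$ the first coordinates of the
double points.
\end{proof}

\section{Coverings and open problems}
\label{last}

Corollary \ref{main} requires an embedding of $\ol D$. The following elementary observation, which
may well be known to experts, produces new such surfaces from old ones.

\begin{proposition}
\label{covers}
Let $\pi\colon\ol{D'}\to\ol D$ be a finite holomorphic covering of compact bordered Riemann
surfaces, unbranched over $bD$. Assume that it is two-sheeted, or unbranched and cyclic. If
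$\ol D$ embeds holomorphically in $\C^2$, then so does $\ol{D'}$.
\end{proposition}

\begin{proof}
We may assume that $\ol D$ lies in a smooth curve $R\subset\C^2$ over which the covering extends to
$\pi\colon R'\to R$. Let $\sigma$ generate the deck group, and let $\omega$ be a primitive root of
unity of the same order. The functions $\eta$ on $R'$ with $\eta\circ\sigma=\omega\eta$ are the
sections of a holomorphic line bundle on $R$, which is trivial. A generator $\eta$ separates the
points of each unbranched fiber and is a local coordinate at each ramification point. So
$(\pi,\eta)$ embeds $R'$ in $R\times\C$.

The normal bundle of $R$ is trivial too, so there is a holomorphic vector field
$\nu\colon R\to\C^2$ transverse to $R$. The map $(x,s)\mapsto x+s\nu(x)$ is biholomorphic near
$\ol D\times\{0\}$. Hence $\pi+\delta\eta\cdot(\nu\circ\pi)$ embeds $\ol{D'}$ for small $\delta>0$.
\end{proof}

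By iteration, Corollary \ref{main} applies to every Galois covering of the disc whose group is a
finite $2$-group. It also applies to every finite unbranched Galois covering, with solvable group,
of a smoothly bounded planar domain.

The statement that one would most like to have is the following.

\begin{problem}
Does Theorem \ref{curves} hold without the hypothesis that the boundary is tame?
\end{problem}

We have been unable to prove or disprove this. An affirmative answer would cover arbitrary isolated
boundary points and Cantor sets, which are not understood even in the plane; see the question in
\cite[\S1]{FW13}. Our proof needs a boundary continuum in each component of $\ol D\bs K_1$ in order
to create an exposed point there. We also do not know whether it suffices that the nondegenerate
components be dense in the boundary. Tameness is used only to obtain the marked points in (S3).

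\end{document}
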